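\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sP}{\mathscr P}
\newcommand{\sd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{Optimal Feedback for Reflected SDEs and the Neumann Problem\\ for Backward SPDEs in Any Dimension}
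\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study drift control of a diffusion with random coefficients that is reflected, normally or obliquely, in a smooth bounded domain of $\bR^d$. The Hamiltonian may be Lipschitz continuous or of quadratic growth. We prove that the associated backward stochastic partial differential equation (BSPDE) has a unique strong solution, that this solution is the value function, and that the optimal feedback yields a uniquely and strongly solvable closed-loop equation. This extends a theorem of Bayraktar and Qiu from $d=1$ to all dimensions. It also removes their assumptions that the noise driving the coefficients vanishes at the boundary and that the closed-loop equation is solvable. The main new ingredient is pathwise uniqueness for reflected SDEs with a bounded measurable random drift.
\end{abstract}

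\section{Introduction}

Fix $T>0$, a bounded domain $\cO\subset\bR^d$ with smooth boundary, and a smooth vector field $\gamma$ on $\bar\cO$ pointing strictly into $\cO$ along $\partial\cO$. Let $(W,B)$ be a Wiener process on a filtered space $(\Omega,\bar\sF,\{\bar\sF_t\},\bP)$ satisfying the usual conditions. The filtration may be the one generated by $(W,B)$, or a larger one. We write $\{\sF_t\}$ for the augmented filtration of $W$ and $\sP$ for its predictable $\sigma$-algebra. All coefficients are random through $W$ only.

Given $s\in[0,T)$ and an $\bar\sF_s$-measurable $\xi\in\bar\cO$, we minimize
\begin{equation}\label{cost}
J_s(\xi;\theta)=E\Big[\int_s^Tf_t(X_t,\theta_t)\,dt+\int_s^Tg_t(X_t)\,dL_t+G(X_T)\,\Big|\,\bar\sF_s\Big]
\end{equation}
subject to
\begin{equation}\label{state}
\left\{\begin{aligned}
&dX_t=\beta_t(X_t,\theta_t)\,dt+\sigma_t(X_t)\,dW_t+\bar\sigma_t(X_t)\,dB_t+\gamma(X_t)\,dL_t,\qquad X_s=\xi;\\
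&X_t\in\bar\cO;\quad L\text{ is continuous and nondecreasing},\quad L_s=0,\quad\int_s^T\one_{\cO}(X_t)\,dL_t=0.
\end{aligned}\right.
\end{equation}
An \emph{admissible control} is a progressively measurable process $\theta$ with values in a Borel set $\Theta\subset\bR^n$, together with an adapted solution of \eqref{state}, such that $E\int_s^T|\beta_t(X_t,\theta_t)|^2dt<\infty$. The stochastic Hamilton--Jacobi--Bellman equation, in the sense of Peng \cite{Peng}, is the BSPDE
\begin{equation}\label{HJB}
\left\{\begin{aligned}
&-du_t=\big[\cM(u_t,\psi_t)+\bH_t(x,Du_t)\big]\,dt-\psi_t\cdot dW_t&&\text{in }\cO,\\
&\gamma\cdot Du_t=-g_t\ \text{ on }\partial\cO,\qquad u_T=G.
\end{aligned}\right.
\end{equation}
Here, with $a=\sigma\sigma^\top+\bar\sigma\bar\sigma^\top$ and $\sigma^i$ the $i$th row of $\sigma$,
\begin{equation}\label{ham}
\cM(u,\psi)=\tfrac12a^{ij}D_{ij}u+\sigma^i\cdot D_i\psi,\qquad
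\bH_t(x,p)=\inf_{\theta\in\Theta}\{\beta_t(x,\theta)\cdot p+f_t(x,\theta)\}.
\end{equation}

Bayraktar and Qiu \cite[Theorem 2.1]{BQ} solved this problem for $d=1$. Besides the nondegeneracy of $\bar\sigma$, they assume that
\begin{itemize}
\item[(a)] $\sigma$ vanishes on $\partial\cO$;
\item[(b)] $\bH$ is Lipschitz continuous in $p$;
\item[(c)] the closed-loop equation has a unique solution;
\item[(d)] the data are regular and compatible enough to give $u$ three Sobolev derivatives.
\end{itemize}
They note that their method does not extend directly to $d>1$, and they leave quadratic Hamiltonians open. Theorem \ref{main} below holds in every dimension. It drops (a), allows quadratic growth in (b) for bounded data, and proves (c). Condition (d) is needed only if one wants the third derivative.

For deterministic coefficients, viscosity solutions of such problems were studied by Li and Tang \cite{LT}. For random coefficients, Elliott, Qiu and Wei \cite{EQW} treated a Neumann problem with a singular terminal value arising in a target zone model. Buckdahn, Li and Li \cite{BLL} recently showed that the values of reflected games in $\bR^d$ are viscosity solutions, with uniqueness in a one-dimensional linear setting. Strong solutions of the Dirichlet problem for BSPDEs are due to Du and Tang \cite{DT}. Kim and Ryu \cite{KiRy} solved the Neumann problem for forward SPDEs in a half-space by estimating normal and tangential derivatives separately, and our a priori estimate uses the same splitting. We know of no earlier strong solvability or feedback theorem for \eqref{HJB} with $d>1$ and general $\sigma$.

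The hardest point is (c), because the optimal drift is random and in general only measurable in $x$. Measurable deterministic drifts were handled by Zvonkin \cite{Zv} and Veretennikov \cite{Ver}, and with reflection by Yang and Zhang \cite{YZ}. Zhao \cite{Zhao} used a BSPDE version of Zvonkin's transformation for Malliavin differentiable random coefficients in $\bR^d$. We also use this transformation, but we have no pointwise control of its second derivatives. Instead we show that two solutions at distance $\delta$ need a time of order $1/\log(1/\delta)$ to increase that distance by a fixed factor, and we conclude as in Osgood's criterion. Away from the boundary the estimate comes from the entropy of the conditional law of the state. Near the boundary a cruder dyadic decomposition, in the spirit of L\^e's stochastic sewing \cite{Le}, is enough.

Section 2 states the results. Section 3 solves the BSPDE and bounds its gradient. Section 4 treats reflected SDEs with measurable drift, and Section 5 proves the main theorem. The appendices contain an approximation lemma and the proof of an It\^o--Kunita--Wentzell formula.

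\section{Preliminaries and Main Result}

\subsection{Notations and definition of solutions}

A \emph{field} is a $\sP\otimes\mathcal B$-measurable function of $(\omega,t,x)$. Function spaces are taken over $\cO$, with $H^k=W^{k,2}$, and $\|\cdot\|$ is the norm of $L^2$. For a Banach space $V$, let $\cL^2(V)$ be the space of $\sP$-measurable $V$-valued processes with $E\int_0^T\|v_t\|_V^2dt<\infty$. Let $\cS^2(V)$ be the space of continuous ones with $E\sup_t\|v_t\|_V^2<\infty$. Put
\[
\cH^k=\big(\cS^2(H^k)\cap\cL^2(H^{k+1})\big)\times\cL^2(H^k).
\]
Let $\cW$ consist of the pairs $(u,\psi)\in\cH^1$ such that $-du=q\,dt-\psi\cdot dW$ for some $q\in\cL^2(L^2)$, called the \emph{drift} of $u$. Let $\cW_\gamma$ be the subspace on which $\gamma\cdot Du=0$ on $\partial\cO$. Boundary values are traces, for a.e.\ $(\omega,t)$.

Constants $C,c>0$ may depend on $T,\cO,\gamma$, on the constants $K,\kappa$ below, and on a bound $R$ when one is named. They do not depend on the dimension of $W$.

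\begin{defn}
A \emph{strong solution} of \eqref{HJB} is a pair $(u,\psi)\in\cW$ with drift $\cM(u,\psi)+\bH(\cdot,Du)$ that satisfies the boundary and terminal conditions.
\end{defn}

An initial state $\xi$ is \emph{regular} if $d=1$, or if its conditional law given $\sF_s$ has a density in $L^2(\Omega\times\cO)$.

\subsection{Assumptions and main result}

\begin{itemize}
\item[(A1)] The fields $\sigma,\bar\sigma$ are defined for $x\in\bR^d$, bounded by $K$ and $K$-Lipschitz in $x$. Moreover $\bar\sigma\bar\sigma^\top\ge\kappa I$ with $\kappa>0$.
\item[(A2)] The functions $\beta,f$ are $\sP\otimes\mathcal B(\bar\cO\times\Theta)$-measurable. The infimum in \eqref{ham} is attained at $\theta=\Pi_t(x,p)$, where $\Pi$ is $\sP\otimes\mathcal B(\bar\cO\times\bR^d)$-measurable.
\item[(A3)] $G\in L^2(\Omega,\sF_T;H^1)$ is continuous on $\bar\cO$. There is $(\hat g,\hat\psi)\in\cW$, with $\hat g\in\cS^2(C^1(\bar\cO))$, such that $g=-\gamma\cdot D\hat g$ on $\partial\cO$.
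\end{itemize}
We write $\hat q$ for the drift of $\hat g$ and put $\hat f=\cM(\hat g,\hat\psi)-\hat q$. We also assume one of the following.
\begin{itemize}
\item[(L)] $\bH$ is $K$-Lipschitz in $p$, and $\bH(\cdot,0)\in\cL^2(L^2)$.
\item[(Q)] $|\bH_t(x,p)|\le K(1+|p|^2)$, and $G,DG,\hat g,D\hat g,\hat f$ are bounded by $K$.
\end{itemize}

\begin{thm}\label{main}
Assume \textup{(A1)--(A3)} and either \textup{(L)} or \textup{(Q)}.
\begin{itemize}
\item[(i)] Under \textup{(L)}, BSPDE \eqref{HJB} has a unique strong solution $(u,\psi)$. Under \textup{(Q)}, it has a unique strong solution with $u$ bounded, and then $Du$ is bounded.
\item[(ii)] For every $(s,\xi)$, equation \eqref{state} with $\theta_t=\Pi_t(X_t,Du_t(X_t))$ has a unique solution $X^*$. It is adapted to the filtration generated by $\xi$, $W$ and $B$.
\item[(iii)] Let $\xi$ be arbitrary under \textup{(Q)} and regular under \textup{(L)}. Then $\theta_t^*=\Pi_t(X_t^*,Du_t(X_t^*))$ is admissible, and for every admissible $\theta$,
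\[
u_s(\xi)=J_s(\xi;\theta^*)\le J_s(\xi;\theta)\quad\text{a.s.}
\]
If the minimizer in \eqref{ham} is always unique, then $\theta^*$ is the only optimal control.
\item[(iv)] Suppose also that $G\in L^2(\Omega;H^2)$, $\gamma\cdot DG=-g_T$ on $\partial\cO$, $(\hat g,\hat\psi)\in\cH^2$, and $\hat q,\bH(\cdot,Du)\in\cL^2(H^1)$. Then $(u,\psi)\in\cH^2$.
\end{itemize}
\end{thm}

Part (ii) is a consequence of the following result.

\begin{thm}\label{sde}
Assume \textup{(A1)} and let $b$ be a bounded $\bR^d$-valued field. For every $(s,\xi)$, equation \eqref{state} with drift $b_t(X_t)$ has a unique adapted solution. It is adapted to the filtration generated by $\xi$, $W$ and $B$.
\end{thm}

\begin{rmk}
The existence of a lifting in $\cW$, as in (A3), is necessary for a strong solution to exist. The condition on $\bH(\cdot,Du)$ in (iv) holds, for instance, if $|D_x\bH_t(x,p)|\le k_t(x)+K|p|$ with $k\in\cL^2(L^2)$.

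The setting of \cite{BQ} is the case $d=1$ of (L) and (iv), with $\gamma=\pm1$ at the end points and $\hat g_t(x)=-\int_0^x\gamma g_t\,dy$. (At the left end point, the sign matching the cost $g\,dL$ is $Du=-g$, and we read \cite{BQ} accordingly.) Condition (Q) covers $\beta=\theta$ and $f=\frac12|\theta|^2+h_t(x)$, for any closed nonempty $\Theta\subset\bR^d$ and any bounded field $h$. We do not treat controlled diffusion coefficients or domains with corners.
\end{rmk}

\begin{exam}
Nondegeneracy cannot be dropped. Take $\cO=(0,1)$, $\sigma=1$, $\bar\sigma=0$, $g=G=0$, $\Theta=\{-1,1\}$ and $\beta=\theta$. Let $X^0$ be the uncontrolled state started at $1/2$, and put $f_t(x)=(x-X^0_t)^2$. Rapidly alternating controls have costs tending to zero, by continuity of the Skorokhod map. Zero cost would force $X=X^0$, hence $\theta=0$ until the boundary is reached. So no optimal control exists.

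Under (L) with $d\ge2$, some restriction on $\xi$ is also needed. The running cost $(t\log(1/t))^{-1}\one_{\{|x-x_0|^2\le t\le1/2\}}$ is square integrable, but has infinite expected integral along a reflected Wiener process started at $x_0\in\cO$.
\end{exam}

\subsection{Some facts on the reflection}

Fix $\phi\in C^\infty(\bar\cO)$, positive in $\cO$, with $\phi=0$ and $\gamma\cdot D\phi=1$ on $\partial\cO$. Near a boundary point, complete $\phi$ to coordinates $\varphi=(\phi,\varphi^2,\dots,\varphi^d)$ by functions that are constant along the flow of $\gamma$. In such a \emph{boundary chart}, $\cO$ becomes $\{x^1>0\}$ and $\gamma=e_1$ on the boundary.

Let $\nu$ be the inward unit normal. Following Lions and Sznitman \cite{LS}, take a smooth symmetric positive definite matrix field $A$ on $\bar\cO$ with $A\gamma=\nu$ on $\partial\cO$. On the boundary one can use $A=\nu\nu^\top/(\gamma\cdot\nu)+I-\gamma\gamma^\top/|\gamma|^2$. Put
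\[
\sd(x,x')^2=e^{-N_0(\phi(x)+\phi(x'))}\,z\cdot(A(x)+A(x'))z,\qquad z=x-x'.
\]
Then $\sd$ is symmetric and comparable to $|z|$. Since $\nu(x)\cdot z\le C|z|^2$ for $x\in\partial\cO$, a large $N_0$ gives
\begin{equation}\label{dist}
\gamma(x)\cdot D_x\sd(x,x')<0,\qquad x\in\partial\cO,\quad x'\in\bar\cO\setminus\{x\}.
\end{equation}

For a progressively measurable process $b_t$, we call a solution of \eqref{state} with $\beta$ replaced by $b_t$ a \emph{state with drift $b$}. If $b$ is bounded, such a state exists and is unique. This is the theory of \cite{LS}, and in a chart it is Picard iteration for the Skorokhod map. It\^o's formula for $\sd^2$, \eqref{dist} and Gronwall's lemma show that $(X,L)$ is continuous in $L^2(\Omega;C[s,T])$ with respect to $\xi$ and to uniformly bounded and Lipschitz $\sigma,\bar\sigma$.

The process $\phi(X)$ is the Skorokhod reflection of an It\^o process, with regulator $L$. Hence $L_T\in L^2(\Omega)$ whenever $E\int|b|^2dt<\infty$. For the same reason, if $|b|\le R$ and $\tau$ is a stopping time, then
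\begin{equation}\label{osc}
E\Big[\sup_{\tau\le t\le(\tau+\eps)\wedge T}|X_t-X_\tau|^2\,\Big|\,\bar\sF_\tau\Big]\le C\eps.
\end{equation}

\section{Existence and uniqueness of a strong solution}

In this section $g=0$, condition (A1) holds, and $\bH$ is any measurable function that is Lipschitz in $p$. It need not come from a control problem.

\subsection{The a priori estimates}

Put $\|F\|_\lambda^2=E\int_0^Te^{\lambda t}\|F_t\|^2dt$. We shall use It\^o's formula for the square norm in a Gelfand triple \cite[Theorem 3.2]{KR}, together with
\begin{equation}\label{coer}
|\zeta|^2+2\zeta\cdot\sigma^\top p+p\cdot ap=|\zeta+\sigma^\top p|^2+|\bar\sigma^\top p|^2\ge c(|\zeta|^2+|p|^2).
\end{equation}
Let $(u,\psi)\in\cW$ have drift $\cM(u,\psi)+F$, and let $V$ be a smooth vector field. Since $a$ and $\sigma$ are Lipschitz, $(v,\zeta)=(V\cdot Du,V\cdot D\psi)$ satisfies, in distributions,
\begin{equation}\label{diff}
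-dv=\big[D_i(\tfrac12a^{ij}D_jv+\sigma^i\cdot\zeta)+V\cdot DF+e\big]dt-\zeta\cdot dW,\qquad |e|\le C(|Du|+|D^2u|+|D\psi|).
\end{equation}

\begin{lem}\label{apriori}
Let $(u,\psi)\in\cW$ have drift $\cM(u,\psi)+F$ and $u_T=0$. Suppose that on $\partial\cO$ either $\gamma\cdot Du=0$, or $u=0$ and $\psi=0$. Then, for $\lambda\ge C$,
\[
\|D^2u\|_\lambda+\|D\psi\|_\lambda+\sqrt\lambda\,\big(\|u\|_\lambda+\|Du\|_\lambda+\|\psi\|_\lambda\big)\le C\|F\|_\lambda.
\]
\end{lem}

\begin{proof}
Put $N=\|D^2u\|_\lambda+\|D\psi\|_\lambda$.

\textbf{Step 1.} Consider the half-space $\{x^1>0\}$ with $\gamma=e_1$ and coefficients independent of $x$. We claim that $N\le C\|F\|_\lambda$. Take $V=e_l$ in \eqref{diff}, so that $e=0$. If $v=D_lu$ vanishes on the boundary, It\^o's formula for $e^{\lambda t}\|v_t\|^2$ in $(H_0^1,L^2,H^{-1})$ and \eqref{coer} give
\[
c\big(\|Dv\|_\lambda^2+\|\zeta\|_\lambda^2\big)\le2\|F\|_\lambda\|D_lv\|_\lambda.
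\]

In the Neumann case this applies to $l=1$ and bounds all terms of $\cM$ that contain $D_1$. Add these terms to $F$, so that $i,j\ge2$. For $l\ge2$ the same computation now works with $H_0^1$ replaced by $\{v:v,D_2v,\dots,D_dv\in L^2\}$, because only tangential integrations by parts occur.

In the Dirichlet case the inequality applies to $l\ge2$ and bounds all terms that contain a tangential derivative. Add them to $F$, take $l=1$, and use the space $\{v:v,D_1v\in L^2\}$. The differentiated equation holds in its dual without a boundary term, because $u$ and $\psi$ vanish on the boundary. This proves the claim. In $\bR^d$ one takes all $l$ at once.

\textbf{Step 2.} Cover $\bar\cO$ by finitely many sets $\{\chi=1\}$, where each cutoff $\chi$ has small support in an interior or boundary chart. In a boundary chart take $\chi$ independent of $x^1$ near $x^1=0$. Then $(\chi u,\chi\psi)$ satisfies the same boundary condition as $(u,\psi)$. Freeze the coefficients in $x$ and apply Step 1. For small supports the error from freezing is absorbed, and summation gives
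\[
N\le C\big(\|F\|_\lambda+\|u\|_\lambda+\|Du\|_\lambda+\|\psi\|_\lambda\big).
\]
The drift $q$ satisfies $\|q\|_\lambda\le CN+\|F\|_\lambda$. It\^o's formula for $e^{\lambda t}\|u_t\|^2$ gives $\lambda\|u\|_\lambda^2+\|\psi\|_\lambda^2\le2\|u\|_\lambda\|q\|_\lambda$. With $\|Du\|^2\le C\|u\|\,\|u\|_{H^2}$ we obtain
\[
\|u\|_\lambda+\|Du\|_\lambda+\|\psi\|_\lambda\le C\lambda^{-1/2}(N+\|F\|_\lambda).
\]
For large $\lambda$ the last two displays prove the lemma.
\end{proof}

\subsection{Solvability and improved regularity}

Let $\bA=\operatorname{div}(A^{-1}D\,\cdot)$. Since $A^{-1}\nu=\gamma$, this operator is self-adjoint in $L^2$ with domain $H^2_\gamma=\{v\in H^2:\gamma\cdot Dv=0\text{ on }\partial\cO\}$ and form domain $H^1$. Its eigenfunctions are smooth. The projections $P_N$ onto the first $N$ of them converge strongly to the identity in $L^2$, $H^1$ and $H^2_\gamma$.

\begin{prop}\label{exist}
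Let $\bH$ be $R$-Lipschitz in $p$, $\bH(\cdot,0)\in\cL^2(L^2)$ and $G\in L^2(\Omega,\sF_T;H^1)$. Then \eqref{HJB} with $g=0$ has a unique strong solution, and
\[
\|(u,\psi)\|_{\cH^1}\le C\big(\|G\|_{L^2(\Omega;H^1)}+\|\bH(\cdot,0)\|_{\cL^2(L^2)}\big).
\]
The same holds with the boundary condition $u=0$, $\psi=0$ if $G\in L^2(\Omega,\sF_T;H_0^1)$.
\end{prop}

\begin{proof}
First consider $-du=(\bA u+F)\,dt-\psi\cdot dW$, $u_T=G$. In the eigenbasis this is a family of scalar linear BSDEs. It\^o's formula in $(H^2_\gamma,H^1,L^2)$ shows that the series converges in $\cH^1$ and obeys the stated bound. Subtracting this solution, we may assume $G=0$.

For $\vartheta\in[0,1]$ put $\cM_\vartheta(u,\psi)=(1-\vartheta)\bA u+\vartheta\cM(u,\psi)$. Up to a bounded first order term, $\cM_\vartheta$ has the form $\cM$ and satisfies (A1) on $\bar\cO$, uniformly in $\vartheta$. The first order term is absorbed by the factor $\sqrt\lambda$ in Lemma \ref{apriori}. Hence the maps $(u,\psi)\mapsto q-\cM_\vartheta(u,\psi)$, from $\{(u,\psi)\in\cW_\gamma:u_T=0\}$ to $\cL^2(L^2)$, are uniformly bounded below. Here the $\cS^2(H^1)$ norm is again controlled by It\^o's formula. The map is onto for $\vartheta=0$, so by the method of continuity it is onto for $\vartheta=1$.

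By Lemma \ref{apriori}, the resulting linear map $F\mapsto Du$ has norm at most $C\lambda^{-1/2}$ for $\|\cdot\|_\lambda$. Thus $F\mapsto\bH(\cdot,Du)$ is a contraction for large $\lambda$, which gives existence, uniqueness and the estimate. The Dirichlet case, which is the result of \cite{DT}, follows in the same way from the Dirichlet eigenfunctions.
\end{proof}

\begin{prop}\label{reg}
Let $(u,\psi)\in\cW_\gamma$ have drift $\cM(u,\psi)+F$, where $F\in\cL^2(H^1)$ and $u_T\in L^2(\Omega;H^2_\gamma)$. Then $(u,\psi)\in\cH^2$.
\end{prop}

\begin{proof}
Let $V$ be compactly supported in $\cO$, or of the form $\chi e_l$ with $l\ge2$ in a boundary chart, where $\chi$ is independent of $x^1$ near $x^1=0$. Its flow $\Xi_\eps$ preserves $\cO$ and the boundary condition. The pair $(u,\psi)\circ\Xi_\eps$ solves the same equation with a free term that differs from $F\circ\Xi_\eps$ by at most $C|\eps|(|Du|+|D^2u|+|D\psi|)\circ\Xi_\eps$. By Proposition \ref{exist}, the difference quotients in $\eps$ are bounded in $\cH^1$. Passing to a weak limit and using It\^o's formula for continuity in time, we get $(V\cdot Du,V\cdot D\psi)\in\cH^1$.

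For $V=\gamma$, the pair $(v,\zeta)$ in \eqref{diff} belongs to $\cL^2(H_0^1)\times\cL^2(L^2)$, and $v_T\in L^2(\Omega;H_0^1)$. It is therefore a weak solution of a Dirichlet problem for $\cM$ with a free term in $\cL^2(L^2)$. Such weak solutions are unique, by It\^o's formula in $(H_0^1,L^2,H^{-1})$, \eqref{coer} and Gronwall's lemma. So $(v,\zeta)\in\cH^1$ by Proposition \ref{exist}. The vector fields considered span $\bR^d$ at each point of $\bar\cO$.
\end{proof}

\subsection{A gradient bound}

We approximate \eqref{HJB} by deterministic equations with more variables, as in \cite{Qiu,BLL}. The BSPDE involves $\bar\sigma$ only through $\bar\sigma\bar\sigma^\top$, so here we take $\bar\sigma$ square and symmetric, with $\bar\sigma\ge\sqrt\kappa I$. Call $(\bH,G)$ \emph{tame} if $\gamma\cdot DG=0$ on $\partial\cO$ and
\[
|\bH(\cdot,0)|,\qquad|D_p\bH|,\qquad|D_x\bH|/(1+|p|),\qquad\|G\|_{C^4}
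\]
are bounded. The next lemma is proved in Appendix A.

\begin{lem}\label{approx}
Let $(\bH,G)$ be tame, with strong solution $(u,\psi)$. There are processes $Y^n_t=\int_0^th^n(r)\,dW_r+\eps_nW^n_t$ with values in flat tori, where $h^n$ is smooth, $\eps_n>0$ and $W^n$ is an additional independent Wiener process, and there are data $(\sigma^n,\bar\sigma^n,\bH^n,G^n)$, such that:
\begin{itemize}
\item[(i)] The new data are finite convex combinations of values of the original data, with weights that are smooth functions of $(t,Y_t^n)$. They converge to the original data in measure, uniformly in $x$ and locally uniformly in $p$.
\item[(ii)] The corresponding solution is $u_t^n(x)=v^n(t,x,Y^n_t)$, where $v=v^n$ is $C^{1,2}$ up to the boundary and
\begin{equation}\label{pde}
\partial_tv+\tfrac12\operatorname{tr}\big(\Sigma\Sigma^\top D^2_{(x,y)}v\big)+\bH^n(t,x,y,D_xv)=0,\qquad
\Sigma=\begin{pmatrix}\sigma^n&0&\bar\sigma^n\\h^n&\eps_nI&0\end{pmatrix},
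\end{equation}
with $\gamma\cdot D_xv=0$ on $\partial\cO$ and $v(T)=G^n$. Moreover $u^n\to u$ in $\cS^2(H^1)$.
\end{itemize}
\end{lem}

A bounded Lipschitz $G$ can be made tame as follows. Extend and mollify it to $G_\eps$, and take
\begin{equation}\label{smoothG}
G_\eps-\phi\,\chi(\phi/\eps^2)\,\gamma\cdot DG_\eps,
\end{equation}
where $\chi$ is a cutoff equal to $1$ near $0$. These functions satisfy the boundary condition, have $W^{1,\infty}$ norm at most $C\|G\|_{W^{1,\infty}}$, and converge to $G$ uniformly and in $H^1$.

\begin{prop}\label{grad}
Let $\bH$ be Lipschitz in $p$, $|\bH|\le R(1+|p|^2)$ and $\|G\|_{W^{1,\infty}}\le R$. Then $|u|+|Du|\le C$. If $G=0$, then $|Du_t|\le C\sqrt{T-t}$. The constant does not depend on the Lipschitz constant of $\bH$.
\end{prop}

\begin{proof}
Mollify $\bH$ in $x$ and use \eqref{smoothG}. This preserves the hypotheses up to constants, and the solutions converge by Proposition \ref{exist}. By Lemma \ref{approx} it then suffices to prove the bounds for $v$ in \eqref{pde}. We drop the index $n$ and use the method of Ishii and Lions \cite{IL}.

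Fix $t_0<T$. By the maximum principle, $|v|\le m:=\sup|G|+R(T-t_0)$ on $[t_0,T]$. For parameters $\Lambda,N>0$ put
\[
\Phi(r)=\Lambda^{-1}\log(1+Nr),\qquad r_0=(e^{2\Lambda m}-1)/N.
\]
Then $\Phi''=-\Lambda(\Phi')^2$, $\Phi(r_0)=2m$, and $\Phi'\ge Ne^{-2\Lambda m}/\Lambda$ on $[0,r_0]$. We shall choose the parameters so that $r_0$ is small and $G(x)-G(x')\le\Phi(\sd(x,x'))$ for $\sd\le r_0$.

Suppose that $v(t,x,y)-v(t,x',y)-\Phi(\sd(x,x'))$ has a positive maximum over $t\ge t_0$, $\sd\le r_0$. At the maximum point, $t<T$ and $0<\sd<r_0$. By \eqref{dist} and the boundary condition, $x,x'\in\cO$. Hence the time derivative is nonpositive, the Hessian is nonpositive, and both gradients $D_xv$ are bounded by $C\Phi'$.

Let $z=x-x'$. Choose an orthonormal basis $(\mathsf e_j)$ with $\mathsf e_1$ a positive multiple of $\bar\sigma(x')^{-1}z$. Test the Hessian in $(x,x',y)$ in the directions given by the columns of $(\sigma(x),\sigma(x'),h)$ and $(0,0,\eps I)$, and in the directions
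\[
(\bar\sigma(x)\mathsf e_1,-\bar\sigma(x')\mathsf e_1,0),\qquad(\bar\sigma(x)\mathsf e_j,\bar\sigma(x')\mathsf e_j,0),\quad j\ge2.
\]
The second derivatives of $v(t,x,y)-v(t,x',y)$ in these directions add up to the difference of the traces in \eqref{pde}. In the direction built from $\mathsf e_1$, the variable $z$ has velocity $\mu z/|z|+O(|z|)$ with $c\le\mu\le C$. In all the others it has velocity $O(|z|)$.

Now $\sd=\mathsf n(x,x',z)$, where $\mathsf n$ is smooth for $z\ne0$ and $1$-homogeneous in $z$. Thus $D_z^2\mathsf n\,z=0$ and $|D_z^2\mathsf n|\le C/|z|$. So the second derivatives of $\sd$ in all our directions add up to at most $C$. Its first derivative in the direction built from $\mathsf e_1$ is at least $c$ if $r_0$ is small. Subtracting \eqref{pde} at the two points gives
\[
0\le c\,\Phi''+C\Phi'+C\big(1+(\Phi')^2\big).
\]
Consequently there is a constant $\Lambda_0$ such that $(\Phi')^2\le\Lambda_0/\Lambda$ at the maximum point whenever $\Lambda\ge\Lambda_0$. This is impossible if $N>e^{2\Lambda m}\sqrt{\Lambda\Lambda_0}$. The maximum is then nonpositive, and $|D_xv|\le C\Phi'(0)=CN/\Lambda$.

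For the first assertion take $\Lambda=\Lambda_0$ and $N$ large. If $G=0$ and $\tau=T-t_0\le1/\Lambda_0$, take $\Lambda=1/\tau$ and $N=C\tau^{-1/2}$ with $C$ large. For larger $\tau$ the second assertion follows from the first.
\end{proof}

\section{Reflected SDEs with measurable random drift}

Condition (A1) is in force throughout this section.

\subsection{Composition of a field with the state}

\begin{lem}\label{occ}
Let $X$ be a state with drift $|b_t|\le R$, started from $(s,\xi)$.
\begin{itemize}
\item[(i)] For every field $0\le F\le1$, we have $E\int_s^TF_t(X_t)\,dt\le C\|F\|_{\cL^2(L^2)}^{2/(d+2)}$.
\item[(ii)] Let $\xi$ be regular and $t_1\in(s,T]$. For every field $F$ and every $\tilde G\in L^2(\Omega,\sF_{t_1};H^1)$ that is continuous in $x$,
\[
E\int_s^{t_1}|F_t(X_t)|\,dt+E|\tilde G(X_{t_1})|\le C_\xi\big(\|F\|_{\cL^2(L^2)}+\|\tilde G\|_{L^2(\Omega;H^1)}\big).
\]
\end{itemize}
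\end{lem}

\begin{proof}
We may take $t_1=T$. We may also take $\bar\sigma$ symmetric, after replacing $B$ by the Wiener process $\int(\bar\sigma\bar\sigma^\top)^{-1/2}\bar\sigma(X)\,dB$. Let $F\ge0$ be bounded and uniformly Lipschitz in $x$. Apply Lemma \ref{approx} to $\bH=R|p|+F$ and a tame $G$. Then $\bH^n=R|p|+F^n$.

Let $X^n$ be the state with drift $b$ and coefficients $\sigma^n,\bar\sigma^n$, started from $(s,\xi)$. Since $b\cdot p\le R|p|$, It\^o's formula for $v^n(t,X_t^n,Y_t^n)$ gives
\[
E\Big[\int_s^TF_t^n(X_t^n)\,dt+G^n(X_T^n)\Big]\le Eu_s^n(\xi).
\]
As $X^n\to X$, the left side converges to the same expression for $(F,G,X)$.

For (i) take $G=0$. By Proposition \ref{grad} and interpolation, $\sup_x|u_s^n|\le C\|u_s^n\|^{2/(d+2)}$. For (ii), regularity of $\xi$ gives $Eu_s^n(\xi)\le C_\xi\|u_s^n\|_{L^2(\Omega;H^1)}$. In both cases Proposition \ref{exist} bounds the right side as required.

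General $F$ follow by truncation and approximation in $L^2$ of the sum of $d\bP\,dt\,dx$ and the occupation measure. For general $\tilde G$, approximate $|\tilde G|$ pointwise and in $L^2(\Omega;H^1)$ by tame functions, using truncation, mollification and \eqref{smoothG}, and apply Fatou's lemma.
\end{proof}

In particular, $F_t(X_t)$ does not depend, $d\bP\,dt$-a.e., on the version of a field $F$. The following It\^o--Kunita--Wentzell formula is proved in Appendix B.

\begin{lem}\label{IW}
Let $(u,\psi)\in\cW$, with drift $q$, be the sum of an element of $\cW_\gamma$ and an element of $\cW$ whose first component $\hat u$ belongs to $\cS^2(C^1(\bar\cO))$. Put $\Gamma=(\psi+\sigma^\top Du,\bar\sigma^\top Du)$. Let $X$ be a state with drift $b$, and assume one of the following:
\begin{itemize}
\item[(a)] $b$ is bounded and $\xi$ is regular;
\item[(b)] $u$, $Du$, $D\hat u$ and $\cM(u,\psi)-q$ are bounded, and $E\int_s^T|b_t|^2dt<\infty$.
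\end{itemize}
Then
\begin{align*}
u_t(X_t)=u_s(\xi)&+\int_s^t\big(\cM(u,\psi)-q+b\cdot Du\big)_r(X_r)\,dr\\
&+\int_s^t(\gamma\cdot D\hat u_r)(X_r)\,dL_r+\int_s^t\Gamma_r(X_r)\cdot d(W,B)_r
\end{align*}
a.s., for a.e.\ $t$ and for each $t$ at which $u_t$ is continuous in $x$. The last integral is a martingale. In case \textup{(b)} the identity holds a.s.\ for all $t$.
\end{lem}

\subsection{Estimates for two solutions}

Let $b$ and $h$ be fields bounded by $R$, with $h$ scalar. For an interval $I=[t_0,t_1]\subset[0,T]$, let $(U^I,\Psi^I)$ be the strong solution with terminal time $t_1$, $G=g=0$ and $\bH=b\cdot p+h$. Let $\Gamma^I$ be associated with it as in Lemma \ref{IW}. By Proposition \ref{grad} and Lemma \ref{IW}(b), on $I$,
\begin{equation}\label{zv}
|DU^I|\le C\sqrt{|I|},\qquad dU_t^I(X_t)=-h_t(X_t)\,dt+\Gamma_t^I(X_t)\cdot d(W,B)_t
\end{equation}
for every solution $X$ of the equation in Theorem \ref{sde}. We write $[F]_r(x)$ for the mean of $F$ over the ball of radius $r$ about $x$.

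\begin{lem}\label{weight}
Let $J=[t_0,t_1]$ with $|J|\le\eta^2$. Let $\chi\in C_c^\infty(\cO)$ with $0\le\chi\le1$ and $|D\chi|\le C/\eta$. Put $Q^2=|D^2U^J|^2+|D\Psi^J|^2$. Suppose that
\[
d\tilde X_t=\tilde b_t\,dt+\sigma_t(\tilde X_t)\,dW_t+\bar\sigma_t(\tilde X_t)\,dB_t\quad\text{in }\bR^d,\qquad\tilde X_{t_0}\in\bar\cO,
\]
where $|\tilde b|\le R$ is progressively measurable. Then, for $0<r\le1/2$,
\[
E\Big[\int_J[\chi^2Q_t^2]_r(\tilde X_t)\,dt\,\Big|\,\bar\sF_{t_0}\Big]\le C|J|\log(1/r).
\]
\end{lem}

\begin{proof}
Write $E_0=E[\,\cdot\mid\bar\sF_{t_0}]$ and $\sG_t=\bar\sF_{t_0}\vee\sF_t$. Let $k(x)=c(1+|x|^2)^{-d-1}$ have integral one, and put
\[
k_r(x)=r^{-d}k(x/r),\qquad\rho_t(x)=E[k_r(x-\tilde X_t)\mid\sG_t].
\]
Since $k\ge c$ on the unit ball and $Q_t$ is $\sG_t$-measurable, it suffices to bound $E_0\int_J\int\chi^2\rho Q^2\,dx\,dt$.

\textbf{Step 1.} Apply It\^o's formula to $k_r(x-\tilde X_t)$ and take conditional expectations. The $dB$ integral drops out, and
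\[
d\rho=D_i\big(\tfrac12a^{ij}D_j\rho+\rho\alpha^i\big)dt-\big(\sigma^iD_i\rho+\rho\bar\alpha\big)\cdot dW,
\]
where
\begin{align*}
\rho\alpha^i&=E\big[\tfrac12(a^{ij}(\tilde X)-a^{ij}(x))D_jk_r(x-\tilde X)-\tilde b^ik_r(x-\tilde X)\,\big|\,\sG_t\big],\\
\rho\bar\alpha&=E\big[(\sigma^i(\tilde X)-\sigma^i(x))D_ik_r(x-\tilde X)\,\big|\,\sG_t\big].
\end{align*}
Since $|x||Dk_r(x)|\le Ck_r(x)$, we have $|\alpha|+|\bar\alpha|\le C$.

The field $\rho$ is positive and smooth. Its derivatives, and those of its drift and martingale coefficient, are bounded by multiples of $\rho$ depending on $r$. Its first moment in $x$ is square integrable. We may therefore apply It\^o's formula to $\rho\log\rho$ and integrate in $x$. The drift of $\int\rho\log\rho\,dx$ is
\[
\int\Big(-\frac{D\rho\cdot aD\rho}{2\rho}-\alpha\cdot D\rho+\frac{|\sigma^\top D\rho+\rho\bar\alpha|^2}{2\rho}\Big)dx\le C-\frac\kappa4\int\frac{|D\rho|^2}\rho\,dx.
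\]
At $t_0$ the entropy equals $d\log(1/r)$ plus a constant. At $t_1$ it is at least $-C-\int|x|\rho\,dx$. Hence
\begin{equation}\label{fisher}
E_0\int_J\int\frac{|D\rho|^2}\rho\,dx\,dt\le C\log(1/r).
\end{equation}

\textbf{Step 2.} Drop the superscript $J$. The pair $(v,\zeta)=(D_lU,D_l\Psi)$ satisfies \eqref{diff} with the bounded free term $F=h+b\cdot DU$. Apply It\^o's formula to $\int\chi^2\rho v^2dx$; this is justified by first mollifying $v$ in $x$. Since $v_{t_1}=0$,
\[
0\ge E_0\int_J\int\Big[\chi^2\rho\big(|\zeta|^2+2\zeta\cdot\sigma^\top Dv+Dv\cdot aDv\big)+\mathcal R\Big]dx\,dt,
\]
where
\begin{align*}
\mathcal R={}&2vD_i(\chi^2\rho)\big(\tfrac12a^{ij}D_jv+\sigma^i\cdot\zeta\big)+2FD_l(\chi^2\rho v)-2\chi^2\rho ve\\
&-D_i(\chi^2v^2)\big(\tfrac12a^{ij}D_j\rho+\rho\alpha^i\big)-2\chi^2v\,\zeta\cdot\big(\sigma^iD_i\rho+\rho\bar\alpha\big).
\end{align*}
Put $S=1+|DU|(|D\chi|+|D\rho|/\rho)$. Each term of $\mathcal R$ is bounded by $C\rho(\chi QS+S^2)$. Sum over $l$, and use \eqref{coer} and Young's inequality. With \eqref{zv} and \eqref{fisher}, we get
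\[
E_0\int_J\int\chi^2\rho Q^2\le CE_0\int_J\int\rho S^2\le C|J|\big(1+|J|\eta^{-2}+\log(1/r)\big).\qedhere
\]
\end{proof}

Let $X,X'$ be two solutions of the equation in Theorem \ref{sde}. For a field $F$, write $\Delta F_t=F_t(X_t)-F_t(X_t')$.

\begin{lem}\label{key}
Let $I_0=[s_0,s_1]\subset[s,T]$ and $\tau=\inf\{t\ge s_0:|X_t-X_t'|\ge\delta\}$. For all small $\delta>0$, with $\ell=\log(1/\delta)$,
\[
E\Big[\sup_{t\in I_0}\Big|\int_{s_0}^{t\wedge\tau}\Delta h_r\,dr\Big|^2\,\Big|\,\bar\sF_{s_0}\Big]\le C\delta^2\big(\ell|I_0|+\ell^{-1}\big).
\]
\end{lem}

\begin{proof}
Expectations and probabilities in this proof are conditional on $\bar\sF_{s_0}$.

\textbf{Step 1. Dyadic decomposition.} For an interval $I=[t_0,t_1]\subset I_0$ and a stopping time $\vartheta\ge s_0$, put
\[
m_I^\vartheta=\int_I\one_{\{\vartheta<t\le\tau\}}\Delta\Gamma_t^I\cdot d(W,B)_t,\qquad m_I=m_I^{s_0}.
\]
By \eqref{zv},
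\begin{equation}\label{rem}
\Big|m_I^\vartheta-\int_I\one_{\{\vartheta<t\le\tau\}}\Delta h_t\,dt\Big|\le C\delta\sqrt{|I|}\,\one_{\{\vartheta<t_1\}}.
\end{equation}
The same bound holds for the integrals up to any time in $I$. By Doob's inequality, it suffices to bound $E|m_{I_0}|^2$.

If $I',I''$ are the halves of $I$, then $m_{I'}^\vartheta$ and $m_{I''}^\vartheta$ are orthogonal. By \eqref{rem}, their sum differs from $m_I^\vartheta$ by at most $C\delta\sqrt{|I|}\one_{\{\vartheta<t_1\}}$. Let $\mathcal D_j(I)$ be the partition of $I$ into $2^j$ equal intervals. Applying Minkowski's inequality once for each level gives
\begin{equation}\label{dyadic}
\big(E|m_I^\vartheta|^2\big)^{1/2}\le\Big(\sum_{J\in\mathcal D_j(I)}E|m_J^\vartheta|^2\Big)^{1/2}+Cj\delta\sqrt{|I|}\;\bP(\vartheta<t_1)^{1/2}.
\end{equation}
Choose $j\le C\ell$ such that $2^{-j}|I|\le\delta^2$. Since $h$ is bounded, \eqref{rem} then gives $|m_J^\vartheta|\le C\delta\sqrt{|J|}\one_{\{\vartheta<t_1\}}$. Thus
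\begin{equation}\label{crude}
E|m_I^\vartheta|^2\le C\delta^2\ell^2|I|\,\bP(\vartheta<t_1).
\end{equation}

Now let $j$ be the least nonnegative integer with $2^{-j}|I_0|\le\ell^{-9}$. Then $j\le C\log\ell$, and \eqref{dyadic} yields
\begin{equation}\label{windows}
E|m_{I_0}|^2\le2\sum_{J\in\mathcal D_j(I_0)}E|m_J|^2+C\delta^2\ell|I_0|.
\end{equation}
Put $\eta=\ell^{-3}$. For $J=[t_0,t_1]\in\mathcal D_j(I_0)$, let $\vartheta_J=\inf\{t\ge t_0:\phi(X_t)\le\eta\}\wedge t_1$. By It\^o's isometry,
\begin{equation}\label{split}
E|m_J|^2=E\int_J\one_{\{t<\vartheta_J\wedge\tau\}}|\Delta\Gamma_t^J|^2dt+E|m_J^{\vartheta_J}|^2.
\end{equation}

\textbf{Step 2. Away from the boundary.} For $t_0\le t<\vartheta_J\wedge\tau$, the balls of radius $2\delta$ about $X_t$ and $X_t'$ lie in $\{\phi>\eta/2\}$. At Lebesgue points $x,x'$ of an $H^1$ function $\Gamma$, with $|x-x'|\le\delta$ and such balls in $\cO$, we have
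\[
|\Gamma(x)-\Gamma(x')|^2\le C\delta\int_0^{2\delta}\big([|D\Gamma|^2]_r(x)+[|D\Gamma|^2]_r(x')\big)dr.
\]
To see this, compare both values with the mean over the ball of radius $\delta$ about $x$, and integrate along rays. By Lemma \ref{occ}(i), the inequality applies to $\Gamma_t^J$ at $(X_t,X_t')$ for a.e.\ $(\omega,t)$. Also $|D\Gamma^J|^2\le C(1+Q^2)$.

On $[t_0,\vartheta_J\wedge\tau)$, the process $X$ equals the unreflected process $\tilde X$ that starts from $X_{t_0}$ and has drift $\tilde b_t=b_t(X_t)$. The same is true for $X'$. Apply Lemma \ref{weight} to both, with $\chi=1$ on $\{\phi\ge\eta/2\}$. The first term on the right of \eqref{split} is then at most
\[
C\delta|J|\int_0^{2\delta}\log(1/r)\,dr\le C\delta^2\ell|J|.
\]

\textbf{Step 3. Near the boundary.} Take $\mathsf p\in C^2[0,\infty)$ with $\mathsf p(0)=\mathsf p'(0)=0$ and $\one_{[0,2\eta]}\le\mathsf p''\le\one_{[0,3\eta]}$. Then $\mathsf p(\phi)$ and $\mathsf p'(\phi)$ are $O(\eta)$, and $|\bar\sigma^\top D\phi|\ge c$ where $\phi\le3\eta$. It\^o's formula for $\mathsf p(\phi(X))$ has no $dL$ term and gives
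\[
E\int_{I_0}\one_{\{\phi(X_t)\le2\eta\}}dt\le C\eta.
\]
If $\vartheta_J<\max J$, then either $\phi(X)\le2\eta$ throughout $J$, or $\phi(X)$ oscillates by more than $\eta$ on $J$. By \eqref{osc}, the latter has probability at most $C\ell^{-9}/\eta^2$. Therefore
\[
\sum_J|J|\,\bP(\vartheta_J<\max J)\le C\eta+C\ell^{-9}\eta^{-2}\le C\ell^{-3}.
\]
By \eqref{crude}, $\sum_JE|m_J^{\vartheta_J}|^2\le C\delta^2\ell^{-1}$. Inserting Steps 2 and 3 in \eqref{split} and \eqref{windows} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sde}}

\textbf{Step 1.} Let $X,X'$ be solutions with the same initial value. For $\Lambda\ge2$, put
\[
\delta_k=\Lambda^{-k},\qquad\tau_k=\inf\{t\in[s,T]:|X_t-X_t'|\ge\delta_k\},\qquad p_k=\bP(\tau_k\le T),
\]
with $\inf\emptyset=\infty$. We claim that, for suitable $\Lambda$ and $\eps>0$ and all large $k$,
\begin{equation}\label{slow}
\bP\big(\tau_k\le T,\ \tau_k-\tau_{k+1}\le\eps/k\big)\le\tfrac12p_{k+1}.
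\end{equation}

Fix finitely many bi-Lipschitz boundary and interior charts $\varphi$, extended smoothly to $\bar\cO$. Choose them and $r_*>0$ so that the $2r_*$-neighborhood in $\bar\cO$ of any point lies in one chart. We work conditionally on $\bar\sF_{\tau_{k+1}}$, on the event $\{\tau_{k+1}\le T\}$, and use the chart belonging to $X_{\tau_{k+1}}$. Put $\tau'=\tau_k\wedge(\tau_{k+1}+\eps/k)\wedge T$. By \eqref{osc}, outside an event of probability $C\eps/k$, both solutions stay in this chart until $\tau'$. There
\[
d\varphi(X)=h(X)\,dt+dM+e_1\,dL,\qquad h=D\varphi\,b+\tfrac12a^{ij}D_{ij}\varphi,
\]
where $dM=D\varphi(X)(\sigma(X)\,dW+\bar\sigma(X)\,dB)$ and $M_{\tau_{k+1}}=0$. The same holds for $X'$, and the $dL$ term is absent in an interior chart.

The Skorokhod map of a half-space is Lipschitz in the supremum norm. Hence, with suprema over $[\tau_{k+1},\tau']$,
\[
|X_{\tau'}-X'_{\tau'}|\le C_0\Big(\delta_{k+1}+\sup_t\Big|\int_{\tau_{k+1}}^t\Delta h_r\,dr\Big|+\sup_t|M_t-M_t'|\Big),
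\]
where $C_0\ge1$ depends only on the charts. Take $\Lambda=2C_0$. If $\tau'=\tau_k$, the two suprema must add up to at least $\delta_k/(2C_0)$.

The second supremum has second moment at most $C\delta_k^2\eps/k$, by (A1). For the first, let $s_0$ be the first multiple of $\delta_k^2$ after $\tau_{k+1}$. The integral up to $s_0$ is at most $C\delta_k^2$. The time $s_0$ takes finitely many values, and its value and the chart are known at that time. So Lemma \ref{key}, with $\delta=\delta_k$ and $|I_0|\le\eps/k$, applies to each component of the remaining integral. It bounds the second moment by $C\delta_k^2(\eps+1/k)$. Chebyshev's inequality now gives \eqref{slow} for small $\eps$ and large $k$.

\textbf{Step 2.} The numbers $p_k$ increase to $p=\bP(X\not\equiv X')$. The intervals $(\tau_{k+1},\tau_k]$ are disjoint, so \eqref{slow} gives, for large $k_0$,
\[
T\ge\sum_{k\ge k_0}\frac\eps k\,\bP\big(\tau_k\le T,\ \tau_k-\tau_{k+1}>\eps/k\big)\ge\sum_{k\ge k_0}\frac\eps k\big(p_k-\tfrac12p_{k+1}\big).
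\]
If $p>0$, the last series diverges. Thus $p=0$, and pathwise uniqueness holds in any filtration in which $(W,B)$ is a Wiener process.

\textbf{Step 3.} Let $X$ be the state with zero drift. By Girsanov's theorem, the pair formed by $W$ and $B-\int_s^{\cdot\vee s}\bar\sigma^\top(\bar\sigma\bar\sigma^\top)^{-1}b_t(X_t)\,dt$ is a Wiener process under an equivalent measure that agrees with $\bP$ on $\bar\sF_s$. This gives a weak solution. The coefficients are nonanticipative functionals of $W$. By the Yamada--Watanabe theorem in the form \cite[Theorem 1.5]{Kur}, weak existence and pathwise uniqueness give a solution that is an adapted functional of $(\xi,W,B)$.\qed

\section{Proof of Theorem \ref{main}}

\textbf{Step 1. Consequences of (L) and (Q).} Under (L), we have $\beta\cdot p+f\ge\bH(x,0)-K|p|$ for all $p$, which forces $|\beta|\le K$. Under (Q), concavity of $\bH$ in $p$ gives
\begin{equation}\label{loclip}
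|\bH_t(x,p)-\bH_t(x,p')|\le C(1+|p|+|p'|)|p-p'|.
\end{equation}
The vector $\beta_t(x,\Pi_t(x,p))$ is a supergradient at $p$, so its norm is at most $C(1+|p|)$. In both cases $f\ge\bH(\cdot,0)$.

\textbf{Step 2. Existence.} A pair $(u,\psi)$ solves \eqref{HJB} if and only if $(w,\psi-\hat\psi)$, with $w=u-\hat g$, solves it with $g=0$, terminal value $G-\hat g_T$ and Hamiltonian
\[
\tilde\bH_t(x,p)=\bH_t(x,p+D\hat g_t(x))+\hat f_t(x).
\]
Under (L), Proposition \ref{exist} gives existence and uniqueness.

Under (Q), let $\pi_N$ be the projection onto $\{|p|\le N\}$. The Hamiltonians $\tilde\bH(x,\pi_Np)$ are Lipschitz in $p$ and bounded by $C(1+|p|^2)$, uniformly in $N$. By Proposition \ref{grad}, the corresponding solutions satisfy $|w|+|Dw|\le C$. For $N>C$ the truncation is inactive, and we have the required solution.

\textbf{Step 3. Uniqueness under (Q).} We use the standard argument for quadratic BSDEs. Let $w,w'$ be bounded strong solutions of the reduced problem. On an extension of the probability space, let $X$ be the state with zero drift started at time $s$ from a uniform $\xi$ independent of $W$. By Lemma \ref{IW}(a), $w_t(X_t)$ agrees for a.e.\ $t$ with a bounded continuous process $Y$ such that
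\[
dY=-\tilde\bH(X,Dw(X))\,dt+dM,\qquad d\langle M\rangle\ge\kappa|Dw(X)|^2dt.
\]
It\^o's formula for $e^{\Lambda Y}$, with $\Lambda$ large, gives $E[\int_\tau^T|Dw(X)|^2dt\mid\bar\sF_\tau]\le C$ for all stopping times $\tau\ge s$. The same holds for $w'$ and $Y'$.

By \eqref{loclip}, the difference of the Hamiltonians along $X$ equals $\alpha\cdot(Dw-Dw')$, with $|\alpha|\le C(1+|Dw|+|Dw'|)$. Thus $\int\bar\sigma^\top(\bar\sigma\bar\sigma^\top)^{-1}\alpha\cdot dB$ is a BMO martingale, and its stochastic exponential is uniformly integrable \cite[Theorem 2.3]{Kaz}. Under the corresponding measure, $Y-Y'$ is a bounded local martingale vanishing at $T$. Hence $w_s(\xi)=w_s'(\xi)$, so $w_s=w_s'$. This completes (i).

\textbf{Step 4. Verification.} By Steps 1 and 2, the field $b_t(x)=\beta_t(x,\Pi_t(x,Du_t(x)))$ is bounded. Theorem \ref{sde} gives (ii) and the admissibility of $\theta^*$.

Let $\theta$ be admissible. Apply Lemma \ref{IW} with $\hat u=\hat g$, using case (a) under (L) and case (b) under (Q). The $dL$ integral there equals $-\int g(X)\,dL$. It is integrable, as are $G(X_T)$ and the negative part of the running cost; under (L) the last two facts follow from Lemma \ref{occ}(ii). Taking conditional expectations, we obtain
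\[
J_s(\xi;\theta)-u_s(\xi)=E\Big[\int_s^T\big\{\beta_t(X_t,\theta_t)\cdot Du_t(X_t)+f_t(X_t,\theta_t)-\bH_t(X_t,Du_t(X_t))\big\}dt\,\Big|\,\bar\sF_s\Big].
\]
The integrand is nonnegative and vanishes for $\theta^*$. If the minimizer is unique, the state of any optimal control solves the closed-loop equation and therefore equals $X^*$. This proves (iii).

Finally, under the hypotheses of (iv), $w_T\in L^2(\Omega;H^2_\gamma)$ and $\tilde\bH(\cdot,Dw)=\bH(\cdot,Du)+\hat f\in\cL^2(H^1)$. Proposition \ref{reg} gives $(u,\psi)\in\cH^2$.\qed

\appendix

\section{Proof of Lemma \ref{approx}}

By the Arzel\`a--Ascoli theorem, $(\sigma_t,\bar\sigma_t,\bH_t)$ takes values in a set that is compact for locally uniform convergence, and $G$ takes values in a compact subset of $C^3(\bar\cO)$. We may thus approximate them by finitely many of their own values, taken on predictable sets and $\sF_T$-sets respectively.

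The vector of indicators of these sets is a limit in measure of smooth functions of $(t,W_{t\wedge t_1},\dots,W_{t\wedge t_N})$ with values in the simplex. These functions can be taken periodic, with a large period, in all variables except $t$. Now replace $W_{t\wedge t_i}=\int_0^t\one_{[0,t_i]}\,dW$ by the integral of a smooth approximation of the indicator, plus a small independent Wiener process. This proves (i). Convex combinations preserve the bounds on the data, the inequality $\bar\sigma\ge\sqrt\kappa I$ and the boundary condition for $G$.

Equation \eqref{pde} is uniformly parabolic on the product of $\bar\cO$ and a torus. Its coefficients are Lipschitz, and its terminal value is $C^3$ and satisfies the boundary condition. The linear $W^{1,2}_p$ theory of the oblique derivative problem and a contraction argument give a solution with H\"older continuous gradient. By Schauder theory it belongs to $C^{1+\alpha/2,2+\alpha}$ up to the boundary. See \cite[Chapters IV, V and VII]{Lie} for both linear results.

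By It\^o's formula, $u^n$ and $\psi^n=((h^n)^\top D_yv^n,\eps_nD_yv^n)$ form a strong solution driven by $(W,W^n)$. The pair $(u,(\psi,0))$ solves the original equation for the same noise. Proposition \ref{exist}, applied to the difference, bounds $\|u^n-u\|_{\cS^2(H^1)}$ by a constant times
\[
\|G^n-G\|_{L^2(\Omega;H^1)}+\big\|(\cM^n-\cM)(u,\psi)+(\bH^n-\bH)(\cdot,Du)\big\|_{\cL^2(L^2)}.
\]
This tends to zero by dominated convergence.\qed

\section{Proof of Lemma \ref{IW}}

\textbf{Case (a).} Let $S_N$ be an extension operator, bounded on $L^2,H^1,H^2$ and $C^1$, followed by mollification at scale $1/N$. Put $u^N=S_N\hat u+P_N(u-\hat u)$, and define $\psi^N,q^N$ in the same way. Then $(u^N,\psi^N)\to(u,\psi)$ in $\cH^1$, $q^N\to q$ in $\cL^2(L^2)$, and $S_N\hat u\to\hat u$ in $\cS^2(C^1)$. Moreover $\gamma\cdot Du^N=\gamma\cdot DS_N\hat u$ on $\partial\cO$.

These fields are smooth in $x$, so the classical It\^o--Wentzell formula \cite[Theorem 3.3.1]{Kun} gives the identity for $u^N$, with a square integrable martingale $M^N$. By Lemma \ref{occ}(ii) and $L_T\in L^2(\Omega)$, all other terms converge in $L^1(\Omega)$ for each $t$. The limit of $u_t^N(X_t)$ is $u_t(X_t)$ for a.e.\ $t$, and whenever $u_t$ is continuous.

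By Doob's inequality, $M^N$ converges uniformly in probability to a continuous martingale $M$. Consequently $\int_s^T|\Gamma^N-\Gamma^{N'}|^2(X_t)\,dt\to0$ in probability as $N,N'\to\infty$. Lemma \ref{occ}(ii) also gives $\Gamma^N(X)\to\Gamma(X)$ in $L^1(d\bP\,dt)$. Hence $M=\int\Gamma(X)\cdot d(W,B)$.

\textbf{Case (b).} Here $u$ is Lipschitz in $x$ and jointly continuous. First let $b=0$. On an extension of the probability space, let $\xi_k$ be uniformly distributed on the part of $\cO$ within $1/k$ of $\xi$. These states are regular, and the corresponding processes satisfy $(X^k,L^k)\to(X,L)$ in $L^2(\Omega;C[s,T])$.

The bound in Lemma \ref{occ}(i) is uniform in $k$. Approximating an arbitrary field $F$ in measure by fields continuous in $x$, we see that $F(X^k)\to F(X)$ in measure on $\Omega\times[s,T]$. Thus, in the identity for $X^k$, all terms except the stochastic integral converge in $L^2(\Omega)$. By It\^o's isometry, $\Gamma(X^k)$ is Cauchy in $L^2(d\bP\,dt)$, and its limit is $\Gamma(X)$. This proves the identity for $b=0$.

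For general $b$, stop when $\int|b|^2dt$ reaches $k$, and remove the drift by a Girsanov transformation of $B$ alone. The law of $W$ is unchanged, so the case $b=0$ applies under the new measure. Rewriting the stochastic integral in terms of $B$ produces the term $b\cdot Du$. Let $k\to\infty$. The identity shows that the resulting local martingale is dominated by $C(1+L_T+\int_s^T|b_t|\,dt)\in L^2(\Omega)$, so it is a martingale.\qed

\end{document}
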